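\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\setlist[enumerate,1]{label=\textnormal{(\roman*)}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lt}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\epsilon}

\title{The Maximal Interval of Uniform Convergence in\\ Nonparametric Cointegrating Regression with Infinite Variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine how wide an interval admits uniformly consistent estimation of a structural cointegrating regression function, when the regressor is fractionally integrated, has scale $n^H$, and is driven by symmetric innovations with tail index $\alpha<2$. If $H\ge1/\alpha$, no estimator is uniformly consistent even on the interquartile range of the sample. If $H<1/\alpha$, uniform consistency on $[-r_n,r_n]$ is possible if and only if $r_n$ is of smaller order than $(n/\log n)^{1/(1+\alpha(1-H))}$. This radius exceeds $n^H$, the size of the widest domains previously available, by a power of $n$. For $H\ge1/3$ we also find the minimax rate on these wider intervals, including its logarithmic factor. One estimator attains it on all of them, under endogeneity and without knowledge of $\alpha$ or $H$. Behind these results is a counterpart of Ray's theorem: the local time of a symmetric linear fractional stable motion is almost surely positive throughout the interior of its range if and only if $H<1/\alpha$, and it is then positive on the whole line.
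\end{abstract}

\section{Introduction}

A nonstationary regressor keeps moving into new territory, so the region in which it is informative about a regression function grows with the sample. We ask how large that region can be in the model
\begin{equation}\label{eq:model}
y_t=m_0(x_t)+u_t .
\end{equation}
Here $\{x_t\}$ is the partial sum of a linear process, $n^{-H}x_{\lfloor n\cdot\rfloor}$ has a nondegenerate limit $X$, and $\{u_t\}$ may be correlated both serially and with the regressor.

The pointwise theory of kernel estimators in such models is due to Karlsen, Myklebust and Tj{\o}stheim (2007) and Wang and Phillips (2009). Wang and Wang (2013), Chan and Wang (2014) and Gao, Kanaya, Li and Tj{\o}stheim (2015) obtained uniform rates for an exogenous regressor, on intervals of length $o(n^H)$. The closest work to ours is Duffy (2015), who allowed endogeneity and infinite variance. His domains are the random sets $A_n^\varepsilon$ on which a kernel estimate of the local time of $X$ exceeds $\varepsilon$. These hold most of the sample, but they have measure $O(n^H)$ and need not be connected. When $X$ is a Brownian motion he replaced them by intervals, using Ray's (1963) theorem that its local time is positive inside its range. When $H<1/\alpha$, where $\alpha$ is the stability index of the innovations, he expected the support of the local time to have gaps.

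We resolve the question for symmetric power-law innovations with $\alpha<2$. For $H\ge1/\alpha$ the sample has, with probability bounded away from zero, a gap of diverging length inside its interquartile range. This is so even when $X$ is continuous. For $H<1/\alpha$ the local time has no zeros at all, and $m_0$ can be estimated uniformly on any deterministic interval about the origin whose radius is of smaller order than
\begin{equation}\label{eq:Rn}
R_n:=\Bigl(\frac{n}{\log n}\Bigr)^{1/(1+\alpha(1-H))},
\end{equation}
but on none of radius comparable to $R_n$. The exponent in \eqref{eq:Rn} exceeds $H$ by $(1-H)(1-\alpha H)/(1+\alpha-\alpha H)$. With Cauchy innovations and $H=1/2$, for example, the regressor has scale $n^{1/2}$, while $R_n=(n/\log n)^{2/3}$.

The limit process says too little about levels so far beyond $n^H$, and two new finite-sample results take its place. Proposition~\ref{prop:block} gives the order of the number of visits to a small window at any distance from the origin, and bounds the sum of the endogenous disturbances over those visits. Proposition~\ref{prop:holes} shows that some windows receive far fewer visits than is typical. These windows determine the logarithm in \eqref{eq:Rn}.

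\paragraph{Notation}
The letters $c$ and $C$ denote positive constants that may change between appearances and may depend on the model. We write $a\lesssim b$ for $a\le Cb$, $a\asymp b$ for $a\lesssim b\lesssim a$, and $a\sim b$ for $a/b\to1$. `W.p.a.1' means with probability approaching one.

\section{Discussion of results}

\subsection{Model and assumptions}

The following is maintained throughout.

\begin{assumption}\label{ass}~
\begin{enumerate}
\item The pairs $(\ep_t,\eta_t)$, $t\in\mathbb Z$, are i.i.d. The density of $\ep_0$ is symmetric and satisfies $f(z)\asymp(1+|z|)^{-1-\alpha}$, with $\alpha\in(0,2)$. Also $\E\eta_0=0$, and $\E(\eta_0^2\mid\ep_0)$ is bounded. If $\alpha\le1$, then $\mu(z):=\E(\eta_0\mid\ep_0=z)$ is $O(|z|^{\alpha-1-c})$ as $|z|\to\infty$, for some $c>0$.
\item $x_0=0$ and $x_t-x_{t-1}=\sum_{k\ge0}\phi_k\ep_{t-k}$, with $\phi_0\ne0$. For some $H\in(0,1)$, one of the following holds:
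\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $H=1/\alpha$, $\sum_k|\phi_k|<\infty$ and $\sum_k\phi_k\ne0$;
\item $H>1/\alpha$;
\item $H<1/\alpha$ and $\sum_k\phi_k=0$.
\end{enumerate}
In \textnormal{(b)} and \textnormal{(c)}, $k^{1+1/\alpha-H}\phi_k$ has a finite nonzero limit, and $\phi_{k+1}-\phi_k=O(k^{H-2-1/\alpha})$.
\item $u_t=\sum_{k\ge0}\theta_k\eta_{t-k}$, with $\sum_kk|\theta_k|<\infty$.
\end{enumerate}
\end{assumption}

For $p>0$ let $\bar p:=\lceil p\rceil-1$. The regression function belongs to the H\"older class $\Sigma$ of functions on $\R$ such that $|m^{(\bar p)}(x)-m^{(\bar p)}(x')|\le B|x-x'|^{p-\bar p}$, with $p$ and $B$ fixed. We put
\[
\kappa:=1/\alpha-H .
\]

\begin{rem}
The leading example is a fractional ARIMA regressor of order $H+1-1/\alpha$, with Student or symmetric stable innovations. Case (c) is then the nonstationary range in which the order of integration is below one. The conditions on $\ep_0$ and $\phi_k$ are stronger than those of Duffy (2015), who admits skewness and slowly varying factors. We need only two moments of $\eta_0$, though we bound them conditionally. When $\alpha>1$, the dependence between $\ep_0$ and $\eta_0$ is otherwise unrestricted.
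\end{rem}

\subsection{The support of the local time}

Let $Z$ be a symmetric $\alpha$-stable L\'evy motion. Up to scale, the finite-dimensional limit of $n^{-H}x_{\lfloor nt\rfloor}$ is the linear fractional stable motion
\[
X(t):=\int_{-\infty}^t\bigl[(t-s)^{-\kappa}-\1\{s<0\}(-s)^{-\kappa}\bigr]\,dZ(s),\qquad t\in[0,1].
\]
Its paths are continuous if $\kappa<0$, and unbounded above and below on every interval if $\kappa>0$ (Maejima, 1983). In all cases it has a continuous occupation density $\Lt$ (Duffy, 2016).

\begin{thm}\label{thm:ray}~
\begin{enumerate}
\item If $H<1/\alpha$, then almost surely $\Lt(a)>0$ for every $a\in\R$.
\item If $H\ge1/\alpha$, then with positive probability $\Lt$ has a zero in $(\inf X,\sup X)$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (i) and the locally uniform convergence of kernel estimates to $\Lt$ imply that, for every $A$, the set $A_n^\varepsilon$ contains $[-An^H,An^H]$ with probability arbitrarily close to one when $\varepsilon$ is small and $n$ is large. For $H<1/\alpha$ the rates of Duffy (2015) therefore hold on these deterministic intervals. For $H>1/\alpha$, we prove (ii) by constructing a point of increase of $X$. Both parts rely on the jumps of $Z$, and we make no claim about fractional Brownian motion.
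\end{rem}

In case (ii) the consequences for estimation are severe. Let $Q_n$ be the interval between the lower and upper quartiles of $x_1,\dots,x_n$. Infima over $\tilde m$ range over all estimators.

\begin{thm}\label{thm:gap}
Suppose $H\ge1/\alpha$. There is a $c>0$ such that, for all large $n$, with probability at least $c$ some subinterval of $Q_n$ of length $n^c$ contains no observation. Consequently, for some $c'>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde m}\sup_{m_0\in\Sigma}\P\Bigl\{\sup_{x\in Q_n}|\tilde m(x)-m_0(x)|\ge c'\Bigr\}>0 .
\]
\end{thm}

Both theorems are proved in Section~\ref{sec:support}.

\subsection{Rates of uniform convergence}

Now suppose $H<1/\alpha$. Divide the sample into $\lceil\log n\rceil$ consecutive blocks of length $b:=\lfloor n/\lceil\log n\rceil\rfloor$, and retain the second half of each. Given $x$ and a block $i$, take the shortest dyadic interval containing $x$ whose length $h$ lies in $[1/n,1]$ and which holds at least $h^{-2p}$ of the regressors retained from that block. Fit a polynomial of degree $\bar p$ to those observations by least squares, and let $\hat m_i(x)$ be its value at $x$. If there is no such interval or no unique fit, set $\hat m_i(x):=0$. Our estimator is
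\[
\hat m(x):=\operatorname{median}_i\ \hat m_i(x).
\]
Its accuracy is governed by
\[
\ell_n(x):=\Bigl(\frac{R_n}{|x|\vee n^H}\Bigr)^{1+1/\kappa}
=\Bigl(\frac n{\log n}\Bigr)^{1/(\alpha\kappa)}(|x|\vee n^H)^{-1-1/\kappa}.
\]

\begin{thm}\label{thm:upper}
Suppose $H<1/\alpha$. For every $\delta>0$ there is a $C$ such that, for all large $n$, with probability at least $1-\delta$,
\begin{equation}\label{eq:upper}
|\hat m(x)-m_0(x)|\le C\bigl[\ell_n(x)^{-p/(2p+1)}+\ell_n(x)^{-H/(1-H)}\log\ell_n(x)\bigr]
\end{equation}
simultaneously for all $|x|\le R_n/C$ and all $m_0\in\Sigma$.
\end{thm}

\begin{thm}\label{thm:lower}
Suppose $H<1/\alpha$, and that the $u_t$ are i.i.d.\ $N(0,1)$ and independent of the regressor. Let $n^{H+\iota}\le r_n\le R_n$ for some $\iota>0$. Then for some $c>0$,
\[
\inf_{\tilde m}\sup_{m_0\in\Sigma}\P\Bigl\{\sup_{r_n/2\le x\le r_n}|\tilde m(x)-m_0(x)|\ge c\,\ell_n(r_n)^{-p/(2p+1)}\Bigr\}\to1 .
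\]
\end{thm}

The second term in \eqref{eq:upper} comes from our bound on the effect of endogeneity. It is dominated by the first when $H>p/(3p+1)$. This covers every $H\ge1/3$, and hence all the values of $H$ considered by Duffy (2015). In the next statement, the positive assertions hold under Assumption~\ref{ass}, and the negative ones already hold for the disturbances of Theorem~\ref{thm:lower}.

\begin{cor}\label{cor}
Suppose $H<1/\alpha$.
\begin{enumerate}
\item There is an estimator that is consistent in the supremum norm on $[-r_n,r_n]$, uniformly over $\Sigma$, if and only if $r_n=o(R_n)$.
\item If $H>p/(3p+1)$ and $n^{H+\iota}\le r_n=o(R_n)$ for some $\iota>0$, the minimax rate in that norm is
\[
(r_n/R_n)^{(1+1/\kappa)\,p/(2p+1)},
\]
and $\hat m$ attains it.
\end{enumerate}
\end{cor}

\begin{rem}
Since $\P\{|x_t|>r\}\lesssim(n^H/r)^\alpha$ for $t\le n$, the intervals in (ii) omit only a polynomially small fraction of the sample. When $r_n=n^{H+o(1)}$, the bound \eqref{eq:upper} still holds, but we do not claim that its logarithmic factor is optimal.
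\end{rem}

\begin{rem}
Both ingredients of $\hat m$ are known. Medians of block estimates go back to Nemirovsky and Yudin (1983), and Ben-Hamou and Guyader (2023) apply them to regression with independent data. Bandwidths chosen from local counts appear in Guerre (2000). Here the median lets us pass from bounds in probability, for one window and one block, to a uniform bound.
\end{rem}

See Section~\ref{sec:rates} for the proofs.

\subsection{A heuristic account of the results}

When $\kappa>0$, a shock of size $J$ displaces the regressor by about $Jk^{-\kappa}$ after $k$ periods. The regressor therefore sweeps back through every level that it jumped over. It passes the level $r$ at lag $(J/r)^{1/\kappa}$, leaving there about $J^{1/\kappa}r^{-1-1/\kappa}$ observations per unit length. A well-timed second shock can make a sweep skip a given level, and the $\nu$ largest sweeps all skip it with probability roughly $e^{-C\nu}$. There are polynomially many levels, so this happens somewhere with $\nu\asymp\log n$. The $\nu$th largest shock has size about $(n/\nu)^{1/\alpha}$, and so the remaining sweeps leave about $\ell_n(r)\log n$ observations per unit length. Uniform estimation needs many more than $\log n$, which gives the condition $\ell_n(r)\to\infty$.

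\section{Preliminaries}\label{sec:prelim}

Put $a_k:=\sum_{j\le k}\phi_j$, with $a_k:=0$ for $k<0$. Then
\[
x_t=\sum_{s\le t}(a_{t-s}-a_{-s})\ep_s,\qquad\text{and we set}\quad z_t:=\sum_{s=1}^ta_{t-s}\ep_s .
\]
Let $\F_t$ be generated by $\{(\ep_s,\eta_s):s\le t\}$, and write $\E_t$ for expectation given $\F_t$. When $\kappa\ne0$ we may assume that $a_k\sim ck^{-\kappa}$ with $c>0$, changing the signs of $\phi_k$ and $\ep_t$ if necessary. The sequence $a_k$ is then eventually positive and strictly monotone, and
\begin{equation}\label{eq:scales}
\sum_{i<k}|a_i|^\alpha\asymp k^{\alpha H},\qquad \sum_{i\ge0}|a_{i+k}-a_i|^\alpha\lesssim k^{\alpha H}\qquad(k\ge1).
\end{equation}
\emph{Until Section~\ref{sec:support} we assume $\kappa>0$.} Note that $\alpha\kappa=1-\alpha H\in(0,1)$.

The Chung--Erd\H os inequality has the following consequence. Let $B_1,\dots,B_k$ be independent events of common probability $\pi\lesssim1/k$. Then
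\begin{equation}\label{eq:CE}
A_i\subset B_i\ \text{ and }\ \P(A_i)\gtrsim\pi\ \text{ for all }i\quad\Longrightarrow\quad\P\Bigl(\bigcup_iA_i\Bigr)\gtrsim k\pi .
\end{equation}
We call $\sigma:=(\sum_i|c_i|^\alpha)^{1/\alpha}$ the \emph{scale} of $V=\sum_ic_i\ep_i$, and write $q_\sigma(z):=\sigma^{-1}(1+|z|/\sigma)^{-1-\alpha}$.

\begin{lem}\label{lem:dens}
Let the $\ep_i$ be independent, with symmetric densities uniformly comparable to $q_1$, and let $V$ have scale $\sigma\in(0,\infty)$. Fix $q>0$. In \textnormal{(ii)} and \textnormal{(iii)} the sum $V$ is finite.
\begin{enumerate}
\item $\P\{|V|>y\}\lesssim(\sigma/y)^\alpha$. Moreover there is an $N$ such that, whenever all $y_i\le y/N$,
\[
\P\Bigl\{\Bigl|\sum_ic_i\ep_i\1\{|c_i\ep_i|\le y_i\}\Bigr|\ge y\Bigr\}\lesssim(\sigma/y)^q .
\]
\item The density of $V$ is comparable to $q_\sigma$.
\item For any $T_i\in(0,\infty]$, the measure $\P\{V\in dz,\ |\ep_i|\le T_i\text{ for all }i\}$ has density at most a constant times
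\[
|z|^{-1-\alpha}\sum_{i:\,|c_i|T_i>c|z|}|c_i|^\alpha+\sigma^{-1}(\sigma/|z|)^q .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The terms truncated at $y$ are centred and have total variance $\lesssim\sigma^\alpha y^{2-\alpha}$. A union bound and Chebyshev's inequality give the first claim in (i). Bennett's inequality bounds the second probability by $C_N(\sigma/y)^{\alpha N}$.

The standard symmetric $\alpha$-stable density $f_\alpha$ satisfies $f_\alpha\asymp q_1$ and $|f_\alpha'|\lesssim f_\alpha$. For a small $\pi>0$ we may therefore write
\begin{equation}\label{eq:mix}
\ep_i=\xi_iS_i+(1-\xi_i)\ep_i',
\end{equation}
where all variables on the right are independent, $\xi_i$ is Bernoulli$(\pi)$, $S_i$ has density $f_\alpha$, and $\ep_i'$ satisfies the hypothesis of the lemma. Hence the characteristic function of $\ep_i$ obeys $|\psi_i(\lambda)|\le\exp(-c(|\lambda|^\alpha\wedge1))$. Also $\int|\psi_i|^2\lesssim1$, so $\int|\psi_i|^k\lesssim k^{-1/\alpha}$ for real $k\ge2$. If every $|c_i|^\alpha\le\sigma^\alpha/2$, then Fourier inversion and H\"older's inequality, with exponents $\sigma^\alpha/|c_i|^\alpha$, bound the density of $V$ by $C/\sigma$. Otherwise the largest term alone gives that bound.

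For (iii), let $2y\le|z|<4y$. The event $|c_i\ep_i|>y/N$ contributes at most $C|c_i|^\alpha y^{-1-\alpha}$ to the density, and contributes nothing if $|c_i|T_i\le y/N$. Suppose instead that all terms are at most $y/N$ in modulus. If some $|c_i|^\alpha\ge\sigma^\alpha/3$, that term has density at most $C/\sigma$, and the others must sum to at least $y$ in modulus. If not, split the terms into two groups of scale comparable to $\sigma$. One group must sum to at least $y$ in modulus, and the other has density at most $C/\sigma$. In both cases (i) gives the bound $C\sigma^{-1}(\sigma/y)^q$.

Taking $T_i=\infty$ and $q=1+\alpha$ gives the upper bound in (ii). For the lower bound, condition on $\xi$. Then $V$ has the law of $\sigma_\xi S+V'$, where $\sigma_\xi^\alpha:=\sum_i\xi_i|c_i|^\alpha$, and $S$ has density $f_\alpha$ and is independent of $V'$. With probability at least $\pi/2$ we have $\sigma_\xi^\alpha\ge\pi\sigma^\alpha/2$. By (i), $|V'|\le C\sigma$ with conditional probability at least $1/2$. The lower bound follows.
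\end{proof}

The next lemma says that the influence of the remote past varies smoothly.

\begin{lem}\label{lem:past}
For any $I\subset\{0,1,\dots\}$ and $K,\Lambda\ge1$,
\[
\P\Bigl\{\sup_{t\ge K}\Bigl|\sum_{i\in I}\phi_{t+i}\ep_{-i}\Bigr|>\Lambda K^{H-1}\Bigr\}\lesssim\Lambda^{-\alpha}.
\]
If $I\subset[0,CK]$, the same holds with $a_{t+i}$ and $K^H$ in place of $\phi_{t+i}$ and $K^{H-1}$.
\end{lem}

\begin{proof}
Let $S_j:=\sum_{i\in I,\,i\le j}\ep_{-i}$ and $U_k:=(2^kK)^{-1/\alpha}\max_{j\le2^kK}|S_j|$. L\'evy's inequality gives $\P\{U_k>y\}\lesssim y^{-\alpha}$. By summation by parts, the first supremum is at most
\[
C\sum_j(K+j)^{-\kappa-2}|S_j|\lesssim K^{H-1}\sum_{k\ge0}2^{-k(1-H)}U_k .
\]
This can exceed $\Lambda K^{H-1}$ only if $U_k>c\Lambda2^{k(1-H)/2}$ for some $k$, and a union bound finishes the argument. In the same way, the second supremum is at most $CK^{-\kappa}\max_{j\le CK}|S_j|$.
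\end{proof}

Endogeneity enters the proofs through the following bound, which holds at every level of the regressor.

\begin{lem}\label{lem:endog}
Almost surely $|\E(\eta_s\mid z_k)|\lesssim k^{-H}$, uniformly over $1\le s\le k$.
\end{lem}

\begin{proof}
Since $\mu$ is bounded, we may take $k$ large. Write $a:=a_{k-s}$, $q:=q_{k^H}$, and let $f_V$ be the density of $V:=z_k-a\ep_s$, whose scale is comparable to $k^H$. Because $\E\mu(\ep_s)=0$, the measure $\E[\eta_s;z_k\in dz]$ has density
\[
\E\bigl[\mu(\ep_s)\{f_V(z-a\ep_s)-f_V(z)\}\bigr].
\]
By Lemma~\ref{lem:dens}(ii), it suffices to bound its modulus by $Ck^{-H}q(z)$.

Given $\xi$ in \eqref{eq:mix}, the density of $V$ is at most $Cq$, and its derivative is at most $C\sigma_\xi^{-1}q$ in modulus. The $a_i$ are bounded, so Chernoff's inequality gives $\P\{\sigma_\xi<ck^H\}\le\exp(-ck^{\alpha H})\lesssim k^{-H}$. Therefore
\[
|f_V(z-y)-f_V(z)|\lesssim k^{-H}(1+|y|)q(z)\qquad\text{for }|y|\le k^H .
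\]
Assumption~\ref{ass} gives $\E|\mu(\ep_0)|(1+|\ep_0|)<\infty$. This deals with the event $|a\ep_s|\le k^H$. By Markov's inequality, it also deals with the term $f_V(z)$ on the complement. On that complement $|\mu(\ep_s)|\lesssim k^{H(\alpha-1)}$, and the density of $a\ep_s$ is at most $Ck^{-\alpha H}q$. The remaining term is thus at most $Ck^{-H}(q*q)(z)\lesssim k^{-H}q(z)$.
\end{proof}

\section{Controlling the signal and covariance within a block}\label{sec:block}

Given the past, a visit of the regressor to a fixed window is a visit of a copy of $z_t$ to a window that moves along a known curve $g_t$. Write $u_t^0:=\sum_{s=1}^t\theta_{t-s}\eta_s$.

\begin{prop}\label{prop:block}
For every $M\ge1$ and $\delta>0$ there is a $C$ with the following property. Let $g_t$, $b/2<t\le b$, be deterministic, with increments at most $Mb^{H-1}$ in modulus. Put
\[
D:=|g_b|\vee b^H,\qquad\ell:=b^{1/(\alpha\kappa)}D^{-1-1/\kappa},
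\]
and let $C/\ell\le h\le1$. Let $N:=\#\{t\in(b/2,b]:|z_t-g_t|\le h\}$, and let $w_t$ be measurable functions with $|w_t(z)|\le\1\{|z-g_t|\le h\}$. Then with probability at least $1-\delta$,
\begin{gather}
h\ell/C\le N\le Ch\ell,\label{eq:signal}\\
\frac1{h\ell}\Bigl|\sum_{b/2<t\le b}w_t(z_t)u_t^0\Bigr|\le C\bigl[(h\ell)^{-1/2}+\ell^{-H/(1-H)}\log\ell\bigr].\label{eq:cov}
\end{gather}
\end{prop}

The lower bound in \eqref{eq:signal} is supplied by a single sweep, which we construct first.

\begin{lem}\label{lem:sweep}
There are constants $C_0,c>0$ such that the following holds for all large $K$. Let $g_t$, $2K<t\le3K$, be deterministic. Suppose that $A:=|g_{3K}|\ge C_0K^H$, that the increments of $g$ are at most $A/(C_0K)$ in modulus, and that $A/K\le h\le1$. Then
\[
\P\bigl\{\#\{t\in(2K,3K]:|z_t-g_t|\le h\}\ge chK/A\bigr\}\ge cK^{\alpha H}A^{-\alpha}.
\]
\end{lem}

\begin{proof}
By symmetry, assume $g>0$. Let $E_t:=\{|z_t-g_t|\le h\}$ and $N':=\sum_t\1_{E_t}$. Put $J:=AK^\kappa$ and $B_s:=\{J/C_1\le\ep_s\le C_1J\}$, with $C_1$ large. Fix $s\in[1,K]$ and write $\P'$ for probability given $B_s$. Under $\P'$, the density of $\ep_s$ is comparable to $1/J$ on its range, and $\ep_s$ is independent of the variables $V_t:=z_t-a_{t-s}\ep_s$.

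Given these variables, $E_t$ confines $\ep_s$ to an interval of length comparable to $hK^\kappa$. That interval lies within the range of $\ep_s$ if $|V_t|\le A/4$, an event of probability at least $1/2$ when $C_0$ is large. Hence
\begin{equation}\label{eq:onept}
\P'(E_t\mid V)\lesssim h/A,\qquad \P'(E_t)\gtrsim h/A .
\end{equation}
For $t<t+j\le3K$ put $\varrho:=a_{t+j-s}/a_{t-s}\in(0,1)$, so that $1-\varrho\asymp j/K$. On $E_t\cap E_{t+j}$,
\begin{equation}\label{eq:twopt}
|(V_{t+j}-\varrho V_t)-(g_{t+j}-\varrho g_t)|\le2h .
\end{equation}
Let $v:=A/K\le1$. For large $C_0$ we have $g_{t+j}-\varrho g_t\gtrsim vj$. By \eqref{eq:scales} and the inequality $(j/K)K^H\le j^H$, the scale of $V_{t+j}-\varrho V_t$ is comparable to $j^H$. So \eqref{eq:twopt} has probability at most $Chq_{j^H}(vj)$. Splitting the sum at $j=v^{-1/(1-H)}$ gives $\sum_jq_{j^H}(vj)\lesssim1/v$.

Together with \eqref{eq:onept} and $h/v\ge1$, this shows that under $\P'$ the mean of $N'$ is at least $ch/v$ and its second moment is at most $C(h/v)^2$. The Paley--Zygmund inequality gives $\P'\{N'\ge ch/v\}\ge c$. Since $K\P(B_s)\asymp K^{\alpha H}A^{-\alpha}\le1$, the lemma follows from \eqref{eq:CE}.
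\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Let $K_D:=(b^{1/\alpha}/D)^{1/\kappa}$. Then
\begin{equation}\label{eq:ident}
K_D=\ell D\le b,\qquad \ell^{1/(1-H)}\le K_D,\qquad \ell/b=K_D^{\alpha H}D^{-1-\alpha}=b^{-H}(b^H/D)^{1+1/\kappa}.
\end{equation}
It suffices to prove each inequality with probability as near one as we wish.

\emph{Lower bound on $N$.} Put $K:=\lfloor\vartheta K_D\rfloor$, with $\vartheta$ small, and choose at least $cb/K$ disjoint cells $(\tau,\tau+3K]$ in $(b/2,b]$. On the last third of a cell, consider the $\F_\tau$-measurable curve $g_t^\tau:=g_t-\sum_{s=1}^\tau a_{t-s}\ep_s$. Call the cell \emph{good} if the increments of this curve are at most $\Lambda K^{H-1}$ in modulus and
\[
C_0\Lambda K^H\le|g^\tau_{\tau+3K}|\le\Lambda D .
\]
For large $\Lambda$, the increment condition and the upper inequality fail with probability $O(\Lambda^{-\alpha})$, by Lemmas~\ref{lem:past} and~\ref{lem:dens}(i). The random part of $g^\tau_{\tau+3K}$ has scale comparable to $b^H$. So by Lemma~\ref{lem:dens}(ii), the lower inequality fails with probability $O(\Lambda\vartheta^H)$. Taking $\Lambda$ large and then $\vartheta$ small, Markov's inequality shows that at least half the cells are good with probability near one.

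Once $h\ell$ is large enough, Lemma~\ref{lem:sweep} applies to each good cell, conditionally on $\F_\tau$. The cell then yields at least $c\vartheta h\ell/\Lambda$ visits with conditional probability at least $\pi:=cK^{\alpha H}(\Lambda D)^{-\alpha}$. The probability that half the cells are good and none of them does so is at most
\[
\exp(-c\pi b/K)\le\exp(-c\Lambda^{-\alpha}\vartheta^{-\alpha\kappa}),
\]
which is small for small $\vartheta$.

\emph{Upper bound on $N$.} From now on, let $K$ be the largest power of two not exceeding $\ell^{1/(1-H)}/4$. Put
\[
\chi_t:=\1\{|z_t-g_t|\le h\},\qquad I_t:=\1\{|\ep_s|\le\Lambda b^{1/\alpha}\text{ for }1\le s\le t-K\}.
\]
All the $I_t$ equal one outside an event of probability $O(\Lambda^{-\alpha})$. Fix a large $\Lambda$. We claim that
\begin{equation}\label{eq:local}
\E I_t\chi_t\lesssim h\ell/b .
\end{equation}
If $D\le(M+2)b^H$, this follows from Lemma~\ref{lem:dens}(ii). Otherwise the window is at distance at least $D/2$ from zero, and we use Lemma~\ref{lem:dens}(iii) with $q=1+1/\kappa$. The sum there contains only lags $i\lesssim K_D$, so it is at most $CK_D^{\alpha H}$. Now \eqref{eq:ident} gives \eqref{eq:local}. The upper bound on $N$ follows by Markov's inequality.

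\emph{Proof of \eqref{eq:cov}.} We use a dyadic and localised form of the martingale decomposition in Duffy (2015). Let $U_t:=w_t(z_t)u_t^0$. For $k\le K$, Lemmas~\ref{lem:endog} and~\ref{lem:dens}(ii), applied to the last $k$ innovations, give
\[
|\E_{t-k}U_t|\lesssim(k^{-H}+|\E_{t-k}u_t^0|)\,\E_{t-k}\chi_t,\qquad\E_{t-k}\chi_t\lesssim hk^{-H}.
\]
Given all the $\ep_s$, the second moment of $\E_{t-k}u_t^0$ is at most $C(\sum_{i\ge k}|\theta_i|)^2\lesssim k^{-2}$, and that of $u_t^0$ is bounded. Also $I_t$ is $\F_{t-K}$-measurable. So \eqref{eq:local} yields
\begin{equation}\label{eq:three}
\sum_t\E I_tU_t^2\lesssim h\ell,\qquad
\sum_t\E I_t(\E_{t-k}U_t)^2\lesssim h^2\ell k^{-3H},\qquad
\sum_t\E I_t|\E_{t-K}U_t|\lesssim h\ell K^{-H}.
\end{equation}
Decompose
\[
I_tU_t=I_t(U_t-\E_{t-1}U_t)+\sum_{k=1,2,4,\dots,K/2}I_t(\E_{t-k}-\E_{t-2k})U_t+I_t\E_{t-K}U_t .
\]
The first terms are martingale differences. For fixed $k$, the middle terms at times $t$ and $t'$ are orthogonal when $|t-t'|\ge k$, so their sum over $t$ has second moment at most $Ch^2\ell k^{1-3H}$. By \eqref{eq:three},
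\[
\frac1{h\ell}\E\Bigl|\sum_tI_tU_t\Bigr|\lesssim(h\ell)^{-1/2}+\ell^{-1/2}\bigl(1+K^{(1-3H)/2}\log K\bigr)+K^{-H}.
\]
Since $K\asymp\ell^{1/(1-H)}$ and $h\le1$, Markov's inequality gives \eqref{eq:cov}.
\end{proof}

\section{Holes in the design}\label{sec:holes}

The lower bound rests on the following result.

\begin{prop}\label{prop:holes}
Let $n^{H+\iota}\le r=r_n\le R_n$ and $h=h_n\in(0,1]$. There are a constant $\gamma\in(0,1)$, and deterministic levels $r_{n1},\dots,r_{nL}\in[r/2,r]$ at mutual distance greater than $2$, with the following property. If $\ell:=\gamma^{-1/(\alpha\kappa)}\ell_n(r)$ and $N_l:=\#\{1\le t\le n:|x_t-r_{nl}|\le h\}$, then
\[
\sum_{l=1}^L\exp\{-N_l/(h\ell)\}\to\infty\quad\text{in probability}.
\]
Neither $\gamma$ nor the levels depend on $h$.
\end{prop}

We first bound from below the probability that one sweep nearly misses one level.

\begin{lem}\label{lem:skip}
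Let $g_t$, $t\ge1$, be deterministic, with $v/2\le g_t-g_{t+1}\le2v$. Suppose that $W:=\min\{t:g_t\le0\}\ge2$ and $W^{H-1}\le v\le W^H$. For $h\le1$, let $N:=\#\{t\ge W/3:|g_t+z_t|\le h\}$.
\begin{enumerate}
\item $\E N\lesssim h/v$.
\item If $v\le1$ and $C\le\lambda\le vW^{1-H}$, with $C$ large enough, then $\P\{N\le C\lambda^{-\alpha}h/v\}\gtrsim\lambda^{-\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\E N\lesssim h\sum_{t\ge W/3}q_{t^H}(g_t)$ and $|g_t|\ge v(|t-W|-1)/2$. The terms with $t\le2W$ contribute at most $Ch(W^{-H}+1/v)$. The others contribute at most $C(h/v)(vW^{1-H})^{-\alpha}$. This proves (i).

For (ii), put $k:=(\lambda/v)^{1/(1-H)}\in[\lambda,W]$. We approach the crossing time by successive halvings, and then jump over the window.

\emph{The approach.} Start from $\tau_0:=0$, $W_0:=W$ and $G^0:=g$. While $W_j>k$, put
\[
\lambda_j:=vW_j^{1-H}>\lambda,\qquad\tau_{j+1}:=\tau_j+\lfloor W_j/2\rfloor,\qquad G^{j+1}_t:=G_t^j+\sum_{\tau_j<s\le\tau_{j+1}}a_{t-s}\ep_s .
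\]
Call step $j$ \emph{good} if, on $t\ge\tau_{j+1}+W_j/8$, the added sum is at most $vW_j\lambda_j^{-1/2}$ in modulus and its increments are at most $v\lambda_j^{-1/2}$ in modulus. In that case, let $\tau_{j+1}+W_{j+1}$ be the first time in this range at which $G^{j+1}\le0$. Otherwise stop. By Lemma~\ref{lem:past}, step $j$ is bad with conditional probability $O(\lambda_j^{-\alpha/2})$.

For large $\lambda$, and as long as the steps are good, induction gives two facts. First, $W_{j+1}/W_j\in[0.4,0.6]$. Second, $G^j$ decreases at a rate in $[v/4,3v]$ on $t\ge\tau_j+W_j/3$. Indeed, the $\lambda_j$ then fall geometrically, so the total change in slope is $O(v\lambda^{-1/2})$, and step $j$ moves the crossing time by $O(W_j\lambda^{-1/2}+1)$. In particular, some step is bad with probability only $O(\lambda^{-\alpha/2})$.

On $[\tau_j+W_j/3,\tau_j+0.7W_j]$ we have $G^j\gtrsim vW_j$, and the innovations after $\tau_j$ add a term of scale $O(W_j^H)$. Given $\F_{\tau_j}$, the expected number of visits in this interval is therefore at most
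\[
ChW_j\cdot W_j^{\alpha H}(vW_j)^{-1-\alpha}=C\lambda_j^{-\alpha}h/v .
\]
Write $\tau,W_*,G$ for the final values when all steps are good, so that $0.4k\le W_*\le k$. The intervals belonging to the preceding steps cover $[W/3,\tau+W_*/3)$, and they end before $\tau':=\tau+\lceil0.7W_*\rceil$. If some step is bad, let $\tau'$ be the time at which that step ends. We have found an event $E\in\F_{\tau'}$ of probability at least $3/4$ on which all steps are good and there are at most $C\lambda^{-\alpha}h/v$ visits in $[W/3,\tau+W_*/3)$.

\emph{The jump.} Let $J:=C_1vk^{1+\kappa}=C_1\lambda k^{1/\alpha}$, with $C_1$ large. For $1\le i\le k/25$, let $B_i:=\{-2J\le\ep_{\tau'+i}\le-J\}$. These events are independent of each other and of $E$, and $\P(B_i)\asymp\lambda^{-\alpha}/k$. Put $s:=\tau'+i$. When all steps are good and $B_i$ occurs, we have $s\le\tau+0.85W_*$, and we claim that
\begin{equation}\label{eq:avoid}
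|G_t+a_{t-s}\ep_s|\gtrsim v(t-\tau)\qquad\text{for all }t\ge\tau+W_*/3 .
\end{equation}
If $a_{t-s}=0$, then $t\le s+C$, and so $G_t\gtrsim vk$. If $a_{t-s}\ne0$ and $t\le\tau+2W_*$, then $|a_{t-s}\ep_s|\ge ck^{-\kappa}J\ge8vk$, while $|G_t|\le4vk$. If $t>\tau+2W_*$, both terms are negative and $G_t\le-v(t-\tau)/8$. This proves \eqref{eq:avoid}.

Given $\F_\tau$ and $\ep_s$, the expected number of visits from $\tau+W_*/3$ onwards is thus at most
\[
Ch\sum_{j\ge W_*/3}j^{\alpha H}(vj)^{-1-\alpha}\lesssim\lambda^{-\alpha}h/v .
\]
By Markov's inequality, $\P(B_i\cap\{N\le C\lambda^{-\alpha}h/v\})\ge(\frac34-\frac14)\P(B_i)$ for large $C$. Now apply \eqref{eq:CE}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:holes}]
We choose $\zeta>0$ small in terms of $\iota$ and the model, then $\zeta'>0$ small in terms of $\zeta$, and then $\gamma$ small in terms of $\zeta'$. Put
\[
\nu:=\gamma\log n,\quad T:=(n/\nu)^{1/\alpha},\quad K:=(T/r)^{1/\kappa},\quad L:=\lceil n^{\zeta'}\rceil,\quad\Delta:=\frac r{10L},\quad r_{nl}:=\frac r2+4l\Delta .
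\]
Then $\ell=K/r\ge1$ and $r\le K\le T^\alpha n^{-\iota/\kappa}$.

\emph{Step 1: large shocks.} Call $\ep_s$ \emph{large} if $1\le s\le n$ and $|\ep_s|>Tn^{-\zeta}$. Let $\mathcal G$ be generated by the times and values of the large shocks, and put $\omega_s:=(|\ep_s|/T)^{1/\kappa}$. The expected number of large shocks is $O(\nu n^{\alpha\zeta})$. By first moment bounds, w.p.a.1 there are at most $n^{2\alpha\zeta}$ of them, each is at most $Tn^\zeta$ in modulus, and their times are separated from each other and from $n$ by at least $n^{1-3\alpha\zeta}$. Since $1/\kappa>\alpha$, the mean and variance of $\sum_{s=1}^n\log(1+\omega_s)$ are $O(\nu)$. Hence w.p.a.1 also
\begin{equation}\label{eq:prod}
\prod_{s\text{ large}}(1+\omega_s)\le n^{C\gamma},
\end{equation}
with $C$ independent of $\gamma$. Let $\mathcal B\in\mathcal G$ be the event that all these properties hold.

\emph{Step 2: passages.} Consider a positive large shock $\ep_s\le Tn^\zeta$, so that $n^{-\zeta/\kappa}\le\omega_s\le n^{\zeta/\kappa}$. The \emph{passage} $(s,l)$ is the set of $t$ for which $a_{t-s}\ep_s-r_{nl}\in[-2\Delta,2\Delta)$. Its \emph{core} is the set where this difference lies in $[-\Delta,\Delta]$. Because $Tn^{-\zeta}/r\to\infty$, bounded lags do not occur in a passage. A passage is therefore an interval of times, with lags comparable to $\omega_sK$. Along it, $a_{t-s}\ep_s$ decreases by $(1+o(1))v$ per period, for some $v\asymp1/(\omega_s\ell)$. Its length is $(4+o(1))\Delta/v\ge n^{H/2}$. On $\mathcal B$ the passages are disjoint, lie in $[1,n]$, and contain no large shock.

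Let $\tau$ be the last time before the passage, and put $e_t:=\sum_{j\le\tau,\,j\ne s}(a_{t-j}-a_{-j})\ep_j$. Call the passage \emph{regular} if $|e_t|\le\Delta/4$ and $|e_{t+1}-e_t|\le v/100$ on its core. Given $\ep_s$, Lemma~\ref{lem:dens}(i) (at the first time of the core) and Lemma~\ref{lem:past} bound the probability of irregularity by $C(n^H/\Delta)^\alpha$. The expected number of irregular passages is therefore $O(\nu n^{\alpha\zeta}L^{1+\alpha}n^{-\alpha\iota})=o(1)$.

Let $N_{sl}$ count the times in the core at which $|x_t-r_{nl}|\le h$. Put $Y_{sl}:=\exp\{-N_{sl}/(h\ell)\}$ if the passage is regular, and $Y_{sl}:=1$ otherwise. We claim that on $\mathcal B$,
\begin{equation}\label{eq:psl}
\pi_{sl}:=\E(Y_{sl}\mid\mathcal G,\F_\tau)\ge(1+\omega_s)^{-C}.
\end{equation}
For a regular passage, take $g_t:=a_{t-s}\ep_s-r_{nl}+e_t$ on the core, extend it with slope $-v$ on both sides, and measure time from $\tau$. The crossing time $W$ lies between $(7/4-o(1))\Delta/v$ and $(9/4+o(1))\Delta/v$, so the core begins after $W/3$. Also $vW^{1-H}\gtrsim\Delta/n^H\gtrsim n^{\iota-\zeta'}$ and $v\lesssim n^{\zeta/\kappa}$. Thus Lemma~\ref{lem:skip} applies.

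Suppose first that the innovations in the passage have their unconditional law. If $\omega_s$ is below a large constant, part (i) of the lemma and Jensen's inequality bound the expectation of $Y_{sl}$ below by $e^{-C\omega_s}$. Otherwise part (ii), with $\lambda=\omega_s^{1/\alpha}$, bounds it below by $c/\omega_s$. In both cases it is at least $(1+\omega_s)^{-C_2}$, where $C_2$ depends only on the model.

Conditioning on $\mathcal G$ excludes large shocks from the passage. This lowers the expectation by at most the probability of such a shock, which is $O(\omega_sn^{\alpha\zeta-\iota/\kappa})$. For small $\zeta$ that is less than $\omega_s(1+\omega_s)^{-C_2-1}$. So \eqref{eq:psl} holds with $C=C_2+1$.

\emph{Step 3: levels that every sweep nearly misses.} We use product martingales, as in the theory of random covering (Kahane, 1985). Work conditionally on $\mathcal G$, on the event $\mathcal B$, and put $M_l:=\prod_sY_{sl}/\pi_{sl}$. The passages are disjoint. Conditioning on them in chronological order therefore gives $\E M_l=1$, and $\E M_lM_{l'}=1$ for $l\ne l'$. By \eqref{eq:prod} and \eqref{eq:psl},
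\[
M_l\le n^{C\gamma}\prod_sY_{sl}\le n^{C\gamma}.
\]
Choose $\gamma$ so that $C\gamma<\zeta'/2$. The variance of $\sum_lM_l$ is then at most $Ln^{C\gamma}=o(L^2)$. Since all passages are regular w.p.a.1, we conclude that w.p.a.1
\begin{equation}\label{eq:cores}
\sum_l\exp\Bigl\{-\sum_sN_{sl}/(h\ell)\Bigr\}\ge\tfrac12Ln^{-C\gamma}\to\infty .
\end{equation}

\emph{Step 4: visits outside the cores.} On $\mathcal B$, the large shocks other than the most recent one contribute $O(n^{H+C\zeta})=o(\Delta)$ to $x_t$. The innovations dated $s\le0$ contribute $O_p(n^H)$, uniformly in $t\le n$; to see this, apply Lemma~\ref{lem:past} to the increments of their contribution on dyadic ranges of $t$. So w.p.a.1, any visit to window $l$ outside the cores $(s,l)$ requires the remaining innovations to contribute at least $\Delta/2$ in modulus.

By Lemma~\ref{lem:dens}(i) with $q$ large, w.p.a.1 this cannot happen at any $t\le n$ unless, for some lag $k$,
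\[
c\Delta<|a_k\ep_{t-k}|\le|a_k|Tn^{-\zeta}.
\]
This forces $k\lesssim(Tn^{-\zeta}/\Delta)^{1/\kappa}$. Conditioning on all other innovations shows that this event and a visit to window $l$ at time $t$ occur together with probability at most $Ch|a_k|^\alpha\Delta^{-1-\alpha}$. Summing over $k$, $t$ and $l$ gives at most
\[
CLnh\Delta^{-1-\alpha}(Tn^{-\zeta}/\Delta)^{\alpha H/\kappa}\lesssim h\ell\cdot\nu L^{2+1/\kappa}n^{-\zeta\alpha H/\kappa}=o(h\ell).
\]
Hence w.p.a.1 $N_l\le\sum_sN_{sl}+h\ell$ for every $l$, and \eqref{eq:cores} completes the proof.
\end{proof}

\section{Proofs of the convergence rates}\label{sec:rates}

For a block $(\tau,\tau+b]\subset(0,n]$, put $P_t:=\sum_{s\le\tau}(a_{t-s}-a_{-s})\ep_s$. Call the block \emph{$M$-regular} if $|P_{\tau+b}|\le Mn^H$ and, throughout its second half,
\[
|P_t-P_{t-1}|\le Mb^{H-1},\qquad|\E_\tau u_t|\le Mb^{-1/2}.
\]
This event belongs to $\F_\tau$. By Lemmas~\ref{lem:dens}(i) and~\ref{lem:past}, and since $\sum_{t>\tau+b/2}\E(\E_\tau u_t)^2\lesssim\sum_{k>b/2}k\theta_k^2\lesssim1/b$,
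\begin{equation}\label{eq:reg}
\P\{\text{the block is not $M$-regular}\}\lesssim M^{-\alpha}.
\end{equation}
On an $M$-regular block, Proposition~\ref{prop:block} applies conditionally on $\F_\tau$ to the curve $g_t=x-P_{\tau+t}$, and $D\le|x|+Mn^H$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\nu:=\lceil\log n\rceil$. By \eqref{eq:reg} and Markov's inequality, we can fix $M$ so that fewer than $\nu/4$ blocks are irregular, with probability at least $1-\delta/2$.

Let $I_0$ be a dyadic interval with length in $[1/n,2/n)$ that meets $[-R_n/C,R_n/C]$. Within a block, all $x\in I_0$ share one fitted polynomial. Fix $x\in I_0$ and an $M$-regular block, and condition on $\F_\tau$. The quantity $\ell$ of Proposition~\ref{prop:block} satisfies $\ell_n(x)\lesssim\ell\le n^{1-H}$, and is as large as we wish if $C$ is large. Moving $x$ by at most one changes $\ell$ by a bounded factor. We show that, with conditional probability at least $1-e^{-16}$,
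\begin{equation}\label{eq:oneblock}
\sup_{m_0\in\Sigma}\sup_{I_0}|\hat m_i-m_0|\lesssim\ell^{-p/(2p+1)}+\ell^{-H/(1-H)}\log\ell .
\end{equation}

Let $h_*:=\ell^{-1/(2p+1)}$, and let $N(h)$ count the retained regressors in the dyadic interval of length $h$ that contains $I_0$. The product $h^{2p}N(h)$ is nondecreasing in $h$. Apply \eqref{eq:signal} at one length well below $h_*$ and one well above it. This shows that, with probability as near one as we wish, the selected length lies in $[h_*/C_1,C_1h_*]$ for a constant $C_1$. That range contains a bounded number of dyadic lengths, so it suffices to treat each separately.

Fix such a length $h$, and use the basis $((\cdot-x)/h)^j$, $0\le j\le\bar p$. Cut the interval into $2\bar p+1$ equal pieces. By \eqref{eq:signal}, with probability near one each piece holds a number of regressors comparable to $h\ell$. Any choice of one point from each odd-numbered piece gives a Vandermonde matrix with bounded inverse. So the smallest eigenvalue of the Gram matrix is at least $ch\ell$.

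Now subtract from $y_t$ the Taylor polynomial of $m_0$ at $x$. What remains is a Taylor remainder of order $h^p$, the term $\E_\tau u_t=O(b^{-1/2})$, and the term $u_t-\E_\tau u_t$, to which \eqref{eq:cov} applies. The error in the fitted coefficients is therefore at most a constant times
\[
h^p+b^{-1/2}+(h\ell)^{-1/2}+\ell^{-H/(1-H)}\log\ell .
\]
Since $h\asymp h_*$ and $h\ell\le b$, this proves \eqref{eq:oneblock}.

By successive conditioning, the probability that at least $\nu/4$ blocks are $M$-regular but violate \eqref{eq:oneblock} is at most $2^\nu e^{-4\nu}\le n^{-3}$. There are $O(n^2)$ intervals $I_0$. So with probability at least $1-\delta$, on every one of them more than half of the $\hat m_i$ satisfy \eqref{eq:upper}. Their median then does too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use a hypercube prior of Assouad's type. Take $\ell\asymp\ell_n(r_n)$ and the levels $r_{nl}$ from Proposition~\ref{prop:holes}, with $h:=\ell^{-1/(2p+1)}\le1$. Let $\varphi$ be a smooth function supported in $[-1,1]$, with $0\le\varphi\le\varphi(0)=1$. For independent uniform signs $\varsigma_l$, put
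\[
m_0(x):=c_0h^p\sum_l\varsigma_l\,\varphi\bigl((x-r_{nl})/h\bigr).
\]
This belongs to $\Sigma$ if $c_0\le1$ is small enough. An estimator whose error on $[r_n/2,r_n]$ is below $c_0h^p$ identifies every sign.

Given the regressors, the signs are observed in independent Gaussian experiments. In the $l$th, the squared norm of the mean vector is at most $h^{2p}N_l=N_l/(h\ell)$. The standard normal distribution function satisfies $1-\Phi(y)\ge ce^{-y^2}$ for $y\ge0$. So the conditional probability of identifying every sign is at most
\[
\prod_l\Phi\bigl(\{N_l/(h\ell)\}^{1/2}\bigr)\le\exp\Bigl\{-c\sum_le^{-N_l/(h\ell)}\Bigr\}.
\]
This does not depend on the estimator, and it tends to zero in probability by Proposition~\ref{prop:holes}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $r_n=o(R_n)$, the right side of \eqref{eq:upper} tends to zero uniformly on $[-r_n,r_n]$. Otherwise $r_n\ge cR_n$ along a subsequence, for some $c\in(0,1]$. Theorem~\ref{thm:lower}, applied with radius $cR_n$, then rules out consistency. Part (ii) follows directly from the two theorems.
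\end{proof}

\section{Proofs of the support theorems}\label{sec:support}

\begin{proof}[Proof of Theorem~\ref{thm:ray}(i)]
Take $\ep_t$ standard symmetric stable and $a_k=(k+1)^{-\kappa}$, and put
\[
\Lt_n(a):=n^{H-1}\sum_{t=1}^n(1-|x_t-n^Ha|)_+ .
\]
Theorem~3.1 of Duffy (2016) states that $\Lt_n$ converges weakly to $\Lt$, uniformly on compact sets. His Proposition~4.1 bounds an exponential Orlicz norm of $\Lt_n(a)-\Lt_n(a')$ by $C|a-a'|^\beta$ for some $\beta>0$, and hence bounds every $L^q$ norm likewise. By Fatou's lemma and Kolmogorov's criterion, $\Lt$ is almost surely locally H\"older of order $\beta/2$.

Fix $A$, $M$ and an integer $\nu$, and use $\nu$ blocks of length $\lfloor n/\nu\rfloor$. Let $|a|\le A$ and let $n$ be large. By \eqref{eq:signal} with $h=\delta=1/2$, each $M$-regular block contributes at least $c\nu^{-1/(\alpha\kappa)}$ to $\Lt_n(a)$ with conditional probability at least $1/2$. Here $c$ does not depend on $\nu$, $a$ or $n$. Using \eqref{eq:reg} and letting $n\to\infty$, we obtain, for any finite $G\subset[-A,A]$,
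\[
\P\Bigl\{\min_{a\in G}\Lt(a)<c\nu^{-1/(\alpha\kappa)}\Bigr\}\le CM^{-\alpha}+2^{-\nu/2}\,\#G .
\]
Let $G$ be a grid of mesh $\nu^{-4/(\alpha\kappa\beta)}$. Its cardinality is polynomial in $\nu$, and the oscillation of $\Lt$ between grid points is almost surely $o(\nu^{-1/(\alpha\kappa)})$. Letting $\nu\to\infty$ shows that $\Lt$ has a zero in $[-A,A]$ with probability at most $CM^{-\alpha}$. Both $M$ and $A$ were arbitrary.
\end{proof}

For $H>1/\alpha$ we construct a point of increase as the limit of a chain of positive jumps. That the local behaviour of $X$ is governed by nearby jumps is familiar from its multifractal analysis (Balan\c ca, 2014).

\begin{lem}\label{lem:increase}
Suppose $H>1/\alpha$. Let $Y$ be either $X$ on $[0,1]$, or $t\mapsto n^{-H}x_{nt}$ on $\{1/n,\dots,1\}$ with $n$ large. There are $c>0$ and $H'\in(0,H)$, not depending on $n$, such that with probability at least $c$ some $t_*\in[1/3,2/3]$ satisfies
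\begin{equation}\label{eq:increase}
\{Y(t)-Y(t_*)\}\operatorname{sgn}(t-t_*)\ge|t-t_*|^{H'}\qquad\text{for all }t .
\end{equation}
\end{lem}

\begin{proof}
Here $\alpha>1$, and $d:=H-1/\alpha\in(0,1/2)$. By the \emph{jump at $s$} we mean the jump of $Z$ in the continuous case, and $n^{-1/\alpha}\ep_{ns}$ in the discrete case. We use three facts. In the discrete case they require $n\delta\ge k_1$, for a large fixed integer $k_1$, and $n^{1/\alpha}J\ge1$.
\begin{enumerate}[label=(\alph*)]
\item The jumps of size at least $J$ in an interval of length $\delta$ have expected number comparable to $\delta J^{-\alpha}$. There are none with probability at most $\exp(-c\delta J^{-\alpha})$, independently of the past.
\item Suppose $t_*-s\in[\delta,3\delta]$. A jump at $s$ of size at least $J$ contributes at least $cJ\delta^{d-1}(|t-t_*|\wedge\delta)$ to the left side of \eqref{eq:increase}. This follows from the form of the kernel: $(t-s)_+^d$ in the continuous case, and $a_k\sim ck^d$ with $\phi_k\sim cdk^{d-1}$ in the discrete case.
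\item For fixed $s$ and $\delta\le1/2$, the bound $|Y(t)-Y(s)|\le\Lambda(|t-s|\vee\delta)^H$ holds for all $t$, outside an event of probability $O(\Lambda^{-1}\log(1/\delta))$. To see this, take $q\in(1/H,\alpha)$. Then $\E|Y(t)-Y(t')|^q\lesssim|t-t'|^{qH}$, and Kolmogorov's chaining argument gives $\E\sup_{|t-s|\le\rho}|Y(t)-Y(s)|\lesssim\rho^H$. Now apply Markov's inequality at each dyadic $\rho\ge\delta$. The same holds if any fixed set of innovations is replaced by zero.
\end{enumerate}

Since $H/\alpha>1/4>(1-H)d$, we can choose $\beta>1$ such that
\[
\chi:=(\beta-1)\{H/(\alpha\beta)-(1-H)d\}\in(0,1/2).
\]
For a small $\delta_0$, put
\[
\delta_k:=\delta_0^{\beta^k},\qquad\Lambda_k:=\delta_k^{-\chi/(2\beta)},\qquad J_0:=1/\delta_0,\qquad J_{k+1}:=\{\delta_k/\log(1/\delta_k)\}^{1/\alpha}.
\]
In the discrete case, choose $\delta_0\in[\bar\delta^\beta,\bar\delta]$, with $\bar\delta$ small and fixed, so that $\delta_{k_*}=k_1/n$ for some $k_*$. Only the indices $k\le k_*$ are then used.

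A \emph{chain} is a sequence of times $s_0,\dots,s_k$ such that $s_0\in[1/3,1/2]$, $s_{j+1}-s_j\in[\delta_j,2\delta_j]$, and the jump at $s_j$ is at least $J_j$. Let $Y_k$ be $Y$ with these jumps removed. Call the chain \emph{tame} if $Y_k$ obeys the bound in (c) with $(s,\delta,\Lambda)=(s_k,\delta_k,\Lambda_k)$.

Choose each $s_j$ as early as possible. By (a), $s_0$ exists with probability at least $c\delta_0^\alpha$. Given that it does, the construction later fails with probability at most $\sum_k\delta_k^c$. By (a) and (c), the expected number of chains that are not tame is at most
\[
C\delta_0^\alpha\sum_{k\ge0}\{C\log(1/\delta_k)\}^{k+1}\Lambda_k^{-1}=o(\delta_0^\alpha)\qquad\text{as }\delta_0\to0 .
\]
Here we used independence in the discrete case, and Mecke's formula for the Poisson process of jumps in the continuous case. So, with probability bounded below, the construction never fails and all its initial segments are tame. Put $t_*:=\lim_ks_k$, or $t_*:=s_{k_*}+\delta_{k_*}$ in the discrete case. Then $t_*-s_k\in[\delta_k,3\delta_k]$ for every $k$.

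Let $\rho:=|t-t_*|\in[\delta_{k+1},\delta_k]$, with $k<k_*$ in the discrete case. Tameness gives $|Y_{k+1}(t)-Y_{k+1}(t_*)|\lesssim\delta_k^{-\chi/2}\rho^H$. By (b), every removed jump contributes nonnegatively to \eqref{eq:increase}. The jumps at $s_k$ and $s_{k+1}$ together contribute at least a constant times the weighted geometric mean
\[
(J_k\delta_k^{d-1}\rho)^H(J_{k+1}\delta_{k+1}^d)^{1-H}\ge\delta_k^{-\chi}\rho^H/\log(1/\delta_k).
\]
For small $\delta_0$, the left side of \eqref{eq:increase} is therefore at least $\delta_k^{-\chi/2}\rho^H\ge\rho^{H'}$, where $H':=H-\chi/(2\beta)$.

If $\rho\ge\delta_0$, the jump at $s_0$ contributes at least $c\delta_0^{d-1}$, while the oscillation of $Y_0$ is $O(\Lambda_0)$. The left side of \eqref{eq:increase} then exceeds one. In the discrete case there remains $1/n\le\rho\le\delta:=\delta_{k_*}$. Since $(1-1/\beta)/\alpha\ge\chi$, the last jump contributes at least $c\delta^{H-\chi}/\log(1/\delta)$, while $Y_{k_*}$ contributes $O(\delta^{H'})$. So \eqref{eq:increase} holds here too.
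\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ray}(ii) and~\ref{thm:gap}]
Suppose $H>1/\alpha$ and that \eqref{eq:increase} holds. In the continuous case, $X(t_*)$ is interior to the range of $X$. The time that $X$ spends within $y$ of this level is at most $2y^{1/H'}=o(y)$, so $\Lt(X(t_*))=0$ by continuity. In the discrete case, the interval $(x_{nt_*},x_{nt_*}+n^{H-H'})$ contains no observation, and at least $n/3$ observations lie on each side of it.

Suppose $H=1/\alpha$. Then $X=Z$. With positive probability, one jump exceeds the oscillation of the rest of the path, which leaves a gap in the range. In the discrete case $a_k\to\sum_j\phi_j\ne0$, so some open interval between zero and this limit contains no $a_k$. By L\'evy's inequality and $\sum_k|\phi_k|<\infty$, we have $\E\max_{t\le n}|x_t-a_{t-s}\ep_s|\lesssim n^{1/\alpha}$ for each $s\in[n/3,n/2]$. Hence, given $\ep_s\ge Cn^{1/\alpha}$ with $C$ large, there is a gap of length $n^{1/\alpha}$ with probability at least $1/2$. It separates the observations before $s$ from all but boundedly many of the later ones. By \eqref{eq:CE}, such a gap exists with probability bounded below.

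Finally, put $m_0(x):=c_0\sum_{l\in\mathbb Z}\varsigma_l\varphi(x-2l)$, with $c_0$, $\varphi$ and the signs as in the proof of Theorem~\ref{thm:lower}. When $Q_n$ contains a gap of length $n^c$, it contains the support of a bump whose sign is conditionally independent of the data. Any estimator then errs by at least $c_0$ at the centre of that bump, with conditional probability at least $1/2$.
\end{proof}

\end{document}
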